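\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Bound and circular orbits of charged test particles at constant latitude in Kerr-Newman-Taub-NUT spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain necessary and sufficient conditions for the existence of bound and stable circular orbits of charged test particles at constant latitude outside a Kerr-Newman-Taub-NUT black hole. For non-zero NUT and electric charges, equatorial bound orbits exist if and only if $|a|>M$ or $|\ell|>r_+$. All of them have negative energy and require $qQ<0$ and $|q|>m$, where the last bound is sharp. Off the equator, we determine in closed form all the latitudes that carry such orbits, and we show that radial stability implies polar stability. For vanishing NUT charge, we prove that every off-equatorial circular orbit is unstable, as was indicated by earlier numerical work. Finally, we solve the circular orbit equations at every latitude by reducing them to a cubic.
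\end{abstract}

\section{Introduction}

The Kerr-Newman-Taub-NUT (KNTN) solution of the Einstein-Maxwell equations adds a gravitomagnetic charge $\ell$ to the mass $M$, the rotation parameter $a$ and the electric charge $Q$ of a Kerr-Newman black hole \cite{ntu,dn}. The new parameter produces a string singularity on the axis, which may be removed by making time periodic \cite{misner} or retained as a source of angular momentum \cite{bonnor}. It also breaks the equatorial reflection symmetry. A particle launched tangentially to the equator will therefore leave it in general, and one has to ask at which latitudes a particle can orbit.

This question has mostly been studied for geodesics. In \cite{zimmerman,kagramanova}, the geodesics of the non-rotating solution have been shown to lie on cones and have been integrated, while in \cite{jefremov} the circular ones have been examined in detail. In \cite{bini}, the absence of timelike circular equatorial geodesics in Kerr-Taub-NUT spacetime has been pointed out (see also \cite{mcd,mc}). In \cite{meng}, the latitudes of the circular geodesics of that spacetime have been computed numerically. Charged particles have been considered in non-rotating NUT backgrounds in \cite{cgg,cg} and, with an external magnetic field, in \cite{bansawang}. A latitude bound for orbits around a static magnetic black hole has been given in \cite{russo}. For $\ell=0$, Kov\'a\v{r}, Stuchl\'{\i}k and Karas \cite{kovar} have reduced the off-equatorial circular orbits to a cubic equation, and their numerical survey found no stable one outside the horizon.

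The closest works are those of Cebeci, \"Ozdemir and \c{S}entorun. In \cite{cos1}, they have separated and integrated the charged particle equations in KNTN spacetime and found the relation between energy and angular momentum that permits equatorial motion. In \cite{cos2}, they have studied this motion in detail. Using Descartes' rule of signs as Wilkins did for Kerr spacetime \cite{wilkins}, they obtained necessary conditions for an equatorial bound orbit outside the event horizon $r_+$, and they reported such an orbit with energy above the rest mass. Circular orbits were described there by two coupled algebraic relations, which were not solved for the orbit parameters. These results do not decide which black holes and which particles admit the orbits in question.

In this work we decide the existence problem, on the equator and at every other latitude. Let $\ell>0$, $a\ge0$, $Q\neq0$ and $p=\ell+a\cos\theta$. We show that the cone of angle $\theta$ carries a bound orbit, or equivalently a stable circular orbit, for some value of the particle charge if and only if one of the following holds:
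\begin{align*}
&\text{(I)} && p>r_+;\\
&\text{(II)} && p>0\quad\text{and}\quad 0<|\cot\theta|<\frac{\ell+\sqrt{\ell p}}{\sqrt{M^2-Q^2+2\ell p}}\,;\\
&\text{(III)} && \theta=\pi/2\quad\text{and}\quad a>M.
\end{align*}
Condition (II) describes a belt around the equator from which the equator itself is removed. On the equator we also find the admissible charges and prove that no bound orbit has positive energy. The example of \cite{cos2} turns out to be past-directed, and it has negative energy when traversed towards the future. The same estimates prove the instability observed in \cite{kovar}.

The paper is arranged as follows. Section 2 introduces the spacetime and Section 3 the equations of motion. Section 4 derives the existence conditions for a general cone, for the equator and for the Kerr-Newman case. Section 5 solves the circular orbit equations, and Section 6 contains concluding remarks.

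\section{Kerr-Newman-Taub-NUT spacetime}

With $G=c=1$, the metric and the potential are
\begin{gather}
g=-\frac{\Delta}{\Sigma}(dt-\chi\,d\varphi)^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)
+\frac{\sin^2\theta}{\Sigma}\big(a\,dt-(r^2+a^2+\ell^2)\,d\varphi\big)^2,\\
A=-\frac{Qr}{\Sigma}(dt-\chi\,d\varphi),
\end{gather}
where
\begin{gather}
p=\ell+a\cos\theta,\qquad \Sigma=r^2+p^2,\qquad \chi=a\sin^2\theta-2\ell\cos\theta,\nonumber\\
\Delta=(r-M)^2-d^2,\qquad d^2=M^2+\ell^2-a^2-Q^2 .
\end{gather}
We assume throughout that $M>0$ and $d^2\ge0$, and we take $d\ge 0$. The event horizon is at $r_+=M+d$, and extremal black holes are included. All orbits lie in the exterior region $r>r_+$, $0<\theta<\pi$.

The map $\theta\to\pi-\theta$ reverses the sign of $\ell$, while $\varphi\to-\varphi$ reverses the signs of both $a$ and $\ell$. We may therefore take $a\ge0$ and $\ell\ge0$. We put $y=a\sin\theta$ and define $N\ge0$ by
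\begin{equation}\label{N}
N^2=y^2+p^2+d^2=M^2-Q^2+2\ell p .
\end{equation}
We shall also use the identities $\Sigma+a\chi=r^2+a^2+\ell^2$ and $y\cot\theta=p-\ell$.

\section{The equations of motion}

Consider a particle of mass $m>0$ and charge $q$. Let $E$ and $L$ be its energy and angular momentum per unit mass, let $K$ be its Carter constant divided by $m^2$, and put
\begin{equation}
e=qQ/m .
\end{equation}
In terms of the parameter $\lambda$ defined by $d\tau=\Sigma\,d\lambda$, the separated Hamilton-Jacobi equation gives \cite{carter,cos1}
\begin{align}
\Big(\frac{dr}{d\lambda}\Big)^2&=R(r)=P^2-\Delta\,(r^2+K), & P&=E(r^2+a^2+\ell^2)-aL-er,\label{R}\\
\Big(\frac{d\theta}{d\lambda}\Big)^2&=\Theta(\theta)=K-p^2-B^2, & B&=\frac{\chi E-L}{\sin\theta}.\label{Th}
\end{align}
The corresponding second order equations are $d^2r/d\lambda^2=R'/2$ and $d^2\theta/d\lambda^2=\Theta'/2$.

\subsection{Time orientation}

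The vector field $T=(r^2+a^2+\ell^2)\partial_t+a\,\partial_\varphi$ satisfies $g(T,T)=-\Delta\Sigma<0$. It defines the future direction in the whole exterior, including the ergoregion. Its scalar product with the four-velocity is $-P$, so a worldline is future-directed exactly when
\begin{equation}\label{future}
P>0 .
\end{equation}
We impose this standard condition on all orbits. It is not contained in (\ref{R}) and (\ref{Th}), because the reversal $(E,L,e)\to(-E,-L,-e)$ preserves $R$ and $\Theta$ but changes the sign of $P$.

\subsection{Motion on a cone}

The particle stays on a cone $\theta=\mathrm{const}$ when $\Theta=\Theta'=0$ there. Let $b$ be the value of $B$ on the cone. Since $p'=-y$ and $B'=2pE-B\cot\theta$, we have $\Theta'/2=py-2pEB+B^2\cot\theta$. The two conditions are therefore $K=p^2+b^2$ and
\begin{equation}\label{cone}
2pEb=py+b^2\cot\theta .
\end{equation}
The motion on a given cone is thus labelled by $e$ and by a pair $(E,b)$ obeying (\ref{cone}), with $L=\chi E-b\sin\theta$. If $pb\ne0$, then
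\begin{equation}\label{Eb}
E=\frac{y}{2b}+\frac{b\cot\theta}{2p}.
\end{equation}
If $b=0$, then $py=0$ and $E$ is arbitrary.

One more differentiation gives
\[
\tfrac12\Theta''=-y^2+py\cot\theta+2yEb-2(pE-b\cot\theta)(2pE-b\cot\theta)-\frac{b^2}{\sin^2\theta}.
\]
For $p\neq0$, relation (\ref{cone}) and $y\cot\theta=p-\ell$ bring this to the form
\begin{equation}\label{polar}
\tfrac12\Theta''=-4(pE-b\cot\theta)^2-\frac{\ell}{p}\,b^2 .
\end{equation}
This extends to all cones the polar stability calculation made for the equator in \cite{cos1}.

\section{Analysis of the orbit configurations}

We consider two types of orbit on a cone.

\medskip
\noindent\textbf{i.} An orbit is \emph{bound} if $r$ is not constant and stays in a compact subinterval of $(r_+,\infty)$ for all real $\lambda$.

\medskip
\noindent\textbf{ii.} An orbit is \emph{circular} if $r$ is constant. This includes a particle at rest. It is \emph{stable} if $r$, $\theta$ and their derivatives stay arbitrarily close to their unperturbed values under all sufficiently small changes of the initial position and velocity, at fixed $e$. The perturbed orbit need not lie on a cone.

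\medskip
Since $e$ does not enter (\ref{cone}), it is convenient to solve the turning point condition for the charge instead of the energy. We introduce
\begin{equation}
x=r-M,\qquad z=\sqrt{\Delta},\qquad s=\sqrt{r^2+K},\qquad W=sz,
\end{equation}
so that $0<z\le x<r$ and $s>|b|$. On the cone $P=E\Sigma+yb-er$, and therefore
\begin{equation}\label{V}
R=r\,(P+W)\,(V-e),\qquad V(r)=\frac{E\Sigma+yb-W}{r}.
\end{equation}
The conditions $R\ge0$ and $P>0$ together are equivalent to $P\geq W$, that is, to $V\ge e$. The shape of $V$ is governed by the function
\begin{equation}\label{H}
H=r^2V'=E(r^2-p^2)-yb+W-rW',\qquad W-rW'=\frac{Kz}{s}-\frac{rsx}{z},
\end{equation}
which does not depend on $e$. Circular orbits are given by $H(r)=0$ and $e=V(r)$. At such a point $V=(rV)'$, so that
\begin{equation}\label{ec}
e=2Er-\frac{rz}{s}-\frac{sx}{z}.
\end{equation}

Using $s'=r/s$, $s''=K/s^3$, $z'=x/z$ and $z''=-d^2/z^3$, we find
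\begin{gather}
H'=r\,(2E-W''),\qquad W''=\frac{Kz}{s^3}+\frac{2rx}{sz}-\frac{d^2s}{z^3},\label{Hp}\\
W'''=3\,(xs^2-rz^2)\Big(\frac{K}{s^5z}+\frac{d^2}{sz^5}\Big).
\end{gather}
Here $xs^2-rz^2\ge xr^2-rx^2=Mrx>0$. Hence $W''$ increases strictly to its limit $2$ at infinity. The only exception is the degenerate case $K=d=0$, where $W''=2$ and $H=(E-1)r^2$.

We need three estimates of $H$. The function $H-(E-1)(r^2-p^2)$ has derivative $r(2-W'')\ge0$. Its limit at infinity follows from the Laurent expansion $W=r^2-Mr+\frac12(K-d^2)+O(1/r)$. This gives the first estimate,
\begin{equation}\label{est1}
H\le(E-1)(r^2-p^2)+\tfrac12\big[(b-y)^2-N^2\big],
\end{equation}
where the difference of the two sides tends to zero as $r\to\infty$.

Next, $z\le x$ implies
\[
W-rW'\le \frac{Kx}{s}-rs=-\frac{KM+r^3}{s}.
\]
Since $r>M$, we have $KM+r^3>Ms^2$. This gives the second estimate,
\begin{equation}\label{est2}
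H<E(r^2-p^2)-yb-M|b| .
\end{equation}
Finally, $r^3/s=r^2(1+K/r^2)^{-1/2}\ge r^2-K/2$. For $0\le E\le1$ we thus have $r^3/s\ge Er^3/s\ge E(r^2-K/2)$, and so $H\le\frac12E(b^2-p^2)-yb-KM/s$. This gives the third estimate,
\begin{equation}\label{est3}
H<b\,\big(\tfrac12Eb-y\big)\qquad\text{if }0\le E\le1\text{ and }K>0 .
\end{equation}

Let us say that a pair $(E,b)$ obeying (\ref{cone}) \emph{has a well} if $E<1$ and $H(r)>0$ for some $r>r_+$. On a bound orbit, $V=e$ at both ends of the radial range and $V>e$ somewhere between them. Thus $H$ is positive at one radius and negative at a larger one. By (\ref{Hp}) this is impossible for $E\ge1$, so there is a well.

Conversely, suppose that there is a well. The degenerate case is then excluded, so $H'/r$ is strictly decreasing. Also, $H$ and $V$ tend to $-\infty$ at infinity. It follows that $H>0$ on exactly one interval $(r_u,r_s)$, with $r_+\le r_u<r_s<\infty$ and $H'(r_s)<0$. Every $e$ with $V(r_u)<e<V(r_s)$ then gives a bound orbit between two simple turning points.

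Now consider a circular orbit at $r_c$. If $H'(r_c)<0$, then $E<1$ by (\ref{Hp}), so there is a well and $r_c=r_s$. Moreover $R''(r_c)<0$ by (\ref{V}). If $\ell>0$ and $p>0$, then (\ref{polar}) gives $\Theta''<0$ as well, because the case $E=b=0$ is excluded by (\ref{est2}). Both $R$ and $\Theta$ then have a non-degenerate maximum equal to zero. They depend continuously on $(E,L,K)$, so nearby orbits are trapped in small intervals of $r$ and $\theta$ with small velocities. The orbit is stable.

If $H'(r_c)>0$, then $V>e$ on both sides of $r_c$. If $H'(r_c)=0$ and the case is not degenerate, then $H$ has a strict maximum at $r_c$, so $V>e$ just inside $r_c$. In either situation there is a solution that tends to $r_c$ as $\lambda\to-\infty$ and moves a finite distance away, and the orbit is unstable. In the degenerate case a circular orbit has $E=1$, and an arbitrarily small increase of $E$ lets the particle escape. We have obtained the following.

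\begin{proposition}\label{prop}
A pair $(E,b)$ obeying (\ref{cone}) gives a bound orbit for some $e$ if and only if it has a well. A circular orbit is unstable unless $H'(r_c)<0$, that is, unless there is a well and $r_c=r_s$. In that case it is stable provided that $\ell>0$ and $p>0$.
\end{proposition}

\subsection{Existence of bound orbits on a cone}

Let $\ell>0$. We show that a cone admits a well exactly when one of the conditions (I), (II), (III) holds.

For $p>0$, $b\ne0$ and $\theta\ne\pi/2$, equation (\ref{Eb}) can be written as
\begin{equation}\label{factor}
2pb\,(E-1)=\cot\theta\,(b-b_1)(b-b_2),\qquad b_{1,2}=\big(p\mp\sqrt{\ell p}\big)\tan\theta .
\end{equation}
Since $(p-\ell)\tan\theta=y$, the two roots satisfy
\begin{equation}
b_1=\frac{y\sqrt p}{\sqrt p+\sqrt\ell}\in[0,y],\qquad b_2=y+\big(\ell+\sqrt{\ell p}\big)\tan\theta .
\end{equation}
For such a cone, condition (II) is therefore the inequality
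\begin{equation}\label{II}
|b_2-y|>N .
\end{equation}

\medskip\noindent\textbf{Sufficiency.}
Under (I), fix $r\in(r_+,p)$. If $a>0$, let $b\to0^-$ in (\ref{Eb}), so that $E\to-\infty$. If $a=0$, take $b=0$ and let $E\to-\infty$. The first term of $H$ in (\ref{H}) tends to $+\infty$ and the others stay bounded, so a well appears.

Under (II), we have $|b_2-y|>N\ge y$, so $b_2$ differs from $0$ and from $b_1$. At $b=b_2$ the energy is $E=1$. Since (\ref{est1}) becomes an equality at infinity, $H(r)>0$ at some large $r$. By (\ref{factor}), $E-1$ changes sign at $b_2$. A small change of $b$ therefore gives $E<1$ while keeping $H(r)>0$.

Under (III), let $b\to-\infty$, so that $E=a/(2b)\to0^-$. At fixed $r$,
\[
\frac{H}{|b|}\longrightarrow a+z-\frac{rx}{z}=a-\frac{Mx+d^2}{z}.
\]
The right-hand side tends to $a-M>0$ as $r\to\infty$. Choosing first $r$ and then $|b|$ large gives a well.

\medskip\noindent\textbf{Necessity.}
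Suppose that $E<1$, that $H(r)>0$ for some $r>r_+$, and that (I) fails. If $p\le0$, then (\ref{N}) gives $y^2+p^2\le M^2$. Hence $|p|\le r_+<r$ for either sign of $p$. Estimate (\ref{est1}) now gives $|b-y|>N$, so that
\begin{equation}\label{alt}
b>y+N\qquad\text{or}\qquad b<y-N\le0 .
\end{equation}
In particular $b\neq0$. Also $p\ne0$, since otherwise (\ref{cone}) would give $\cot\theta=0$ and hence $p=\ell>0$. Thus (\ref{Eb}) applies. Estimate (\ref{est2}) shows in addition that
\begin{equation}\label{neg}
E\le0\quad\Longrightarrow\quad b<0\ \text{ and }\ y>M .
\end{equation}
There are three cases.

\medskip\noindent\textbf{1.} The case $p<0$. Here $0<y\le M$, so $E>0$ by (\ref{neg}). Moreover $\cot\theta/p=(1-\ell/p)/y>1/y$. Then (\ref{Eb}) gives $b>0$ and $E>\frac12(y/b+b/y)\ge1$, which is a contradiction.

\medskip\noindent\textbf{2.} The case $p>0$, $\cot\theta\le0$. If $b>0$, then $E>0$ by (\ref{neg}) and $Eb\le y/2$ by (\ref{Eb}). Estimate (\ref{est3}) then gives $H<0$, a contradiction. Hence $b<y-N$.

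On the equator this gives $E=a/(2b)\le0$, and (\ref{neg}) yields (III). For $\cot\theta<0$, the left-hand side of (\ref{factor}) is positive and $b<0\le b_1$. Hence $b_2<b<y-N$, which gives (\ref{II}).

\medskip\noindent\textbf{3.} The case $p>0$, $\cot\theta>0$. If $b>y+N$, the left-hand side of (\ref{factor}) is negative and $b>b_1$. Hence $b_2>b>y+N$, which gives (\ref{II}).

If instead $b<0$, then $E<0$ by (\ref{Eb}), and $y>M$ by (\ref{neg}). Identity (\ref{N}) now gives $2pd\le p^2+d^2<2\ell p$, so that $p<2\ell$ and $d<\ell$. Since (I) fails,
\[
0<p-\ell\le M+d-\ell<M<y,
\]
and hence $\cot\theta<1$. Therefore
\[
N^2\cot^2\theta=(p-\ell)^2+(p^2+d^2)\cot^2\theta<\ell^2+2\ell p<\big(\ell+\sqrt{\ell p}\big)^2,
\]
where the last step uses $p<4\ell$. This is again (II).

\medskip
Each of (I), (II), (III) implies $p>0$, so the proviso in Proposition \ref{prop} always holds. For $Q\neq0$, every value of $e$ is realised by some particle. We arrive at our main result.

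\begin{theorem}\label{main}
Let $\ell>0$ and $Q\ne0$. For $0<\theta<\pi$ the following statements are equivalent.
\begin{enumerate}
\item The cone $\theta$ carries a bound orbit for some $q/m$.
\item The cone $\theta$ carries a stable circular orbit for some $q/m$.
\item At least one of the conditions {\rm(I)}, {\rm(II)}, {\rm(III)} holds.
\end{enumerate}
Moreover, a circular orbit with $R''<0$ always has $\Theta''<0$.
\end{theorem}

For $Q=0$ the three conditions remain necessary, in the sense that one of them must hold. When $y\le M$, the proof also fixes the sign of the energy. Indeed, (\ref{est2}) then gives $E(r^2-p^2)>0$ wherever $H>0$, and the failure of (I) was used only to obtain $r>|p|$. Thus, for $y\le M$, bound orbits of negative energy exist exactly under (I), and those of positive energy exactly under (II).

We next describe the set (II). For $a=0$ it is
\begin{equation}
0<|\cot\theta|<\frac{2\ell}{\sqrt{M^2-Q^2+2\ell^2}} .
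\end{equation}
For $a>0$, put $u=\sqrt{p/\ell}$, so that $a\cos\theta=\ell(u^2-1)$. For $u>0$ and $u\ne1$, condition (II) becomes $N|u-1|<y$, that is,
\begin{equation}
\Phi(u)=(u-1)^2\big[M^2-Q^2+\ell^2(3u^2+2u+1)\big]-a^2<0 .
\end{equation}
We have $\Phi(0)=d^2\ge0$, $\Phi(1)=-a^2<0$ and $\Phi'=2(u-1)(M^2-Q^2+6\ell^2u^2)$. The last factor is increasing, and it is positive for $u\ge1$. Hence the positive solutions of $\Phi<0$ form one interval $(u_-,u_+)$ containing $1$. It contains no value corresponding to a pole, where $y=0$. Condition (II) is therefore the single belt
\begin{equation}
\frac{\ell}{a}(u_-^2-1)<\cos\theta<\frac{\ell}{a}(u_+^2-1)
\end{equation}
with the equator removed.

\subsection{Existence of equatorial bound and circular orbits}

Let $\ell>0$ and $\theta=\pi/2$, so that $p=\ell$ and $y=a$. Condition (\ref{cone}) reads $2Eb=a$. For $E\neq0$ this is the relation $L=a(2E^2-1)/(2E)$ of \cite{cos1,cos2}. We regard $V$ and $H$ as functions of $r$ and $E$, and examine three ranges of the energy.

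\medskip\noindent\textbf{1.} The case $0\le E\le1$. Estimate (\ref{est3}) gives $H<-\frac32Eb^2\le0$. There is neither a bound nor a circular orbit.

\medskip\noindent\textbf{2.} The case $E>1$. Here $H'>0$ and $H\to+\infty$ at infinity. For each $E$ there is no bound orbit and at most one circular orbit. It is unstable and has $e=e_u(E)=\min_rV$. If $d>0$, then $H\to-\infty$ at the horizon, so this orbit exists and depends continuously on $E$.

Since $a^2\le M^2+\ell^2<\Sigma$, we have for $E\ge1$
\begin{equation}
\frac{\partial V}{\partial E}=\frac1r\Big(\Sigma-\frac{a^2}{2E^2}+\frac{zb^2}{Es}\Big)\ge\frac{\Sigma}{2r}\ge\ell .
\end{equation}
At $E=1$, the function $V$ decreases in $r$ by the first case, and its limit at infinity is $M$. Therefore $e_u$ is strictly increasing and $e_u(E)>M+\ell(E-1)$. For $d>0$, the inequality $e_u(E)\le V(r,E)$, valid for every $r$, shows that $e_u\to M$ as $E\to1^+$. Then $e_u$ maps $(1,\infty)$ bijectively onto $(M,\infty)$.

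\medskip\noindent\textbf{3.} The case $E<0$. Let $\mathcal I$ be the open set of negative energies that have a well. By Section 4.1 and the first case, it is non-empty exactly when $a>M$ or $\ell>r_+$.

Fix $r$. If $a>0$, then $w=|b|/s\in(0,1)$ is a strictly monotonic function of $E$, and (\ref{H}) becomes
\begin{equation}\label{w}
\frac{\Sigma H}{s}=\frac{a(\ell^2-r^2)}{2w}+\frac a2(\ell^2+3r^2)\,w+r^2z\,w^2+\ell^2z-\frac{r\Sigma x}{z}.
\end{equation}
The right-hand side is strictly increasing in $w$ for $r\ge\ell$, and strictly convex for $r<\ell$. If $a=0$, then $H$ is affine in $E$. By (\ref{est2}) it can be non-negative only for $r<\ell$, where its slope is negative. In all cases the following two facts hold:
\begin{itemize}
\item[(a)] the negative energies with $H(r,E)\le0$ form an interval;
\item[(b)] every zero of $H(r,\cdot)$ is a limit of energies with $H(r,E)>0$.
\end{itemize}
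By (a), the complement of $\mathcal I$ in $(-\infty,0)$ is an intersection of intervals, hence an interval. Each component of $\mathcal I$ therefore reaches $E=-\infty$ or $E=0$. For $a=0$ it always reaches $E=-\infty$.

On $\mathcal I$ the radius $r_s$ is continuous in $E$, since $H'(r_s)<0$, and so is $e_s(E)=V(r_s,E)$. Equation (\ref{ec}) gives
\begin{equation}\label{es}
e_s(E)<2Er_+-\sqrt{r_+^2+\ell^2+\frac{a^2}{4E^2}} .
\end{equation}
Thus $e_s$ is unbounded below on each component. We define the threshold
\begin{equation}\label{estar}
e_*=-\sup_{E\in\mathcal I}e_s(E),
\end{equation}
with $e_*=\infty$ when $\mathcal I$ is empty. By (\ref{es}), $e_*\ge\sqrt{r_+^2+\ell^2}\ge|Q|$.

A bound orbit has $e<e_s(E)\le-e_*$. Conversely, let $e<-e_*$. Start from an energy with $e_s>e$, and move along its component until $e_s$ first takes the value $e$, say at $E_0$. This gives a stable circular orbit. Choose $r_0<r_s(E_0)$ with $V(r_0,E_0)<e$. For energies met just before $E_0$, we still have $r_0<r_s$ and $V(r_0,E)<e<V(r_s,E)$. This gives a bound orbit with the same $e$.

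Finally, consider any circular orbit of negative energy, stable or not, at a radius $r_c$. By (b), there are energies $E_n\to E$ with $H(r_c,E_n)>0$. Then $E_n\in\mathcal I$ and $V(r_c,E_n)<e_s(E_n)\le-e_*$. In the limit we obtain $e\le-e_*$.

\medskip
The three cases combine as follows.

\begin{theorem}\label{eq}
Let $\ell>0$. The threshold $e_*$ satisfies $e_*\ge\sqrt{r_+^2+\ell^2}\ge|Q|$, and it is finite if and only if $a>M$ or $\ell>r_+$. The equatorial orbits have the following properties.
\begin{enumerate}
\item A bound orbit exists if and only if $qQ/m<-e_*$. For these charges a stable circular orbit also exists. Every bound orbit and every stable circular orbit has $E<0$.
\item For $-e_*<qQ/m\le M$ there is no circular orbit.
\item For $qQ/m>M$ there is at most one circular orbit, and exactly one if $d>0$. It has $E>1$ and is unstable.
\end{enumerate}
\end{theorem}

In particular, the circular orbit conditions given in \cite{cos2} for an uncharged particle describe no orbit outside the horizon, in agreement with \cite{bini}.

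Theorem \ref{eq} shows that an equatorially bound particle must have $|q|/m>1$. This constant cannot be improved. To see this, take $a=d=0$ and $\ell>M$, so that $Q^2=M^2+\ell^2$. Then $W''>0$, and for $E<0$ the function $H$ decreases from its horizon value $E(M^2-\ell^2)-M|Q|$. Hence $\mathcal I=(-\infty,E_1)$ with $E_1=-M|Q|/(\ell^2-M^2)$. The function $e_s$ increases with $E$ because $\partial V/\partial E=\Sigma/r>0$, and $r_s\to M$ as $E\to E_1$. Therefore $e_*=-V(M,E_1)$, which gives
\begin{equation}
\frac{e_*}{|Q|}=\frac{\ell^2+M^2}{\ell^2-M^2}.
\end{equation}
This tends to $1$ as $\ell/M\to\infty$.

We can now interpret the bound orbit with $E>1$ reported in \cite{cos2}. Its parameters are $M=1$, $a=3.4$, $Q=5$, $\ell=6$, $q/m=5$ and $E=1.1$, for which $P\approx1.1r^2-25r+44.85$. Substitution gives $R(2)<0$, $R(5)>0$ and $R(10)<0$, so the bound interval lies in $2<r<10$. On this range $P<0$, contrary to (\ref{future}). The curve does solve the equations of motion, but when directed towards the future it belongs to a particle with $E=-1.1$ and $q/m=-5$. Wilkins' exclusion of bound orbits above the rest energy therefore remains valid for this motion.

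\subsection{Off-equatorial orbits in Kerr-Newman spacetime}

Let $\ell=0$ and $\theta\ne\pi/2$, and suppose that $H(r)\ge0$ at some $r>r_+$. If $a>0$, then $py\neq0$ and $\cot\theta/p=1/y$. Equation (\ref{Eb}) becomes
\[
E=\frac12\Big(\frac yb+\frac by\Big),
\]
so that $|E|\ge1$. Both $y$ and $|p|$ are at most $a\le M<r$, so (\ref{est2}) excludes $E\le0$. If $a=0$, then (\ref{cone}) gives $b=0$, and $H=r^2(E-x/z)$ with $x/z\ge1$. In both cases $E\ge1$, so there is no well. Proposition \ref{prop} now gives the statement that was supported numerically in \cite{kovar}.

\begin{theorem}
Outside a Kerr-Newman black hole, extremal or not, every off-equatorial circular orbit of a charged particle has $E\ge1$ and is unstable. No bound orbit lies on a cone $\theta\ne\pi/2$.
\end{theorem}

\section{Analytical solution of the circular orbit equations}

The circular orbit equations can be solved if the position $(r,\theta)$ is prescribed and the charge is treated as an unknown. This idea was used for $\ell=0$ in \cite{kovar}. Let $\ell>0$ and put $v=b/s$, so that
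\begin{equation}\label{bs}
s=\sqrt{\frac{\Sigma}{1-v^2}},\qquad b=vs,\qquad \frac{K}{s^2}=\frac{p^2+r^2v^2}{\Sigma}.
\end{equation}
On a circular orbit, $|v|$ is the speed of the particle relative to an observer moving along $T$.

Suppose first that $b\ne0$. Then $p\neq0$, as in Section 4.1. We insert (\ref{Eb}) and (\ref{bs}) into (\ref{H}) and multiply by $2v\Sigma/s$. The equation $H=0$ becomes
\begin{equation}\label{cubic}
2r^2z\,v^3+\Big[\frac{r^4-p^4}{p}\cot\theta-y(3r^2+p^2)\Big]v^2
+2\Big[p^2z-\frac{r\Sigma x}{z}\Big]v+y(r^2-p^2)=0 .
\end{equation}
The coefficients depend only on the position and on the black hole, so the roots are given by Cardano's formula. The circular orbits through $(r,\theta)$ with $b\neq0$ correspond one to one to the real roots with $0<|v|<1$. Their constants are
\begin{equation}\label{const}
E=\frac{y}{2vs}+\frac{vs\cot\theta}{2p},\qquad L=\chi E-vs\sin\theta,\qquad
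\frac{qQ}{m}=2Er-\frac{rz}{s}-\frac{sx}{z}.
\end{equation}
The last relation also holds for spherical orbits and appears in another form in \cite{cos1}.

The remaining circular orbits have $b=0$ and occur only if $py=0$. Their energy is determined by $E(r^2-p^2)=rsx/z-p^2z/s$ with $s=\sqrt\Sigma$, and the last two formulas in (\ref{const}) hold with $v=0$. In all cases, Proposition \ref{prop} and Section 4.1 show that the orbit is stable if and only if
\begin{equation}
2E<\frac{Kz}{s^3}+\frac{2rx}{sz}-\frac{d^2s}{z^3}.
\end{equation}
Setting $\theta=\pi/2$, $p=\ell$ and $y=a$ gives all future-directed exterior solutions of the equatorial circular orbit equations of \cite{cos2}.

As an exact example, take $M=1$, $\ell=6$, $a=159/175$ and $Q^2=37-a^2$, so that $d=0$. At $r=2$ on the equator, $v=-3/7$ solves (\ref{cubic}). It gives a stable orbit with $s=7$, $E=-53/350$ and $qQ/m=-1381/175$.

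\section{Conclusion}

We have determined the latitudes at which a charged test particle can move on a bound or stable circular orbit of constant $\theta$ outside a KNTN black hole. They consist of a belt around the equator with the equator removed, the region $\ell+a\cos\theta>r_+$, and the equator itself when $a>M$. On the equator this replaces the necessary sign conditions of \cite{cos2} by the criterion that $a>M$ or $\ell>r_+$. The equatorial bound orbits have negative energy, and their charges fill the half-line $qQ/m<-e_*$. We have also obtained all circular orbits from one cubic equation, and proved that the off-equatorial ones are unstable when the NUT charge vanishes.

Some questions remain open. The threshold $e_*$ is characterised by (\ref{estar}), but we have evaluated it only for the extremal non-rotating family. Off the equator, Theorem \ref{main} concerns existence for some charge, and the latitudes available to a particle of prescribed charge have not been determined. It would also be of interest to include a cosmological constant, which changes the behaviour of $H$ at large $r$, or a magnetic charge, which makes the cone condition depend on $q$.

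\end{document}
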